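\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}{Fact}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\title{\bf Binary orthogonal arrays attaining the Rao bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a binary orthogonal array of strength $t\geq4$ can attain the Rao bound only if it has $t+1$ columns, or has the parameters of one of two arrays coming from the Golay code. This settles the existence problem for tight designs of strength at least four in the binary Hamming scheme. The proof rests on the prime factors of a short run of consecutive integers.
\end{abstract}

\section{Introduction and statement of results}

How few rows can an orthogonal array have? A binary orthogonal array of strength $t$ is an $N\times n$ matrix of zeros and ones, with $n\geq t$, in which any $t$ columns contain each of the $2^t$ words equally often. In 1947 Rao \cite{Rao} proved that
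\[N\geq\sum_{l=0}^e\binom nl\quad\text{if }t=2e,\qquad N\geq2\sum_{l=0}^e\binom{n-1}l\quad\text{if }t=2e+1.\]
An array for which equality holds is called \emph{tight}. For $t=2,3$ tight arrays amount to Hadamard matrices, and there are many of them. For $t\geq4$ the known examples are the words of even weight and length $t+1$, the dual of the Golay code of length $23$, and the extended Golay code of length $24$.

\begin{problem}Determine all pairs $(n,t)$ with $t\geq4$ for which there is a tight binary orthogonal array of strength $t$ with $n$ columns.\end{problem}

We refer to \cite{BBTZ,HSS} for the history of tight arrays. A \emph{linear} tight array of even strength is the dual of a perfect code, so that case is covered by van Lint \cite{vL} and Tiet\"av\"ainen \cite{Tie}. Their arguments use that $N$ is a power of two, which is not given for a general array. Over alphabets with at least three symbols, Hong \cite{Hong} excluded all even strengths $t\geq6$, and strength four was settled by Noda \cite{Noda} and by Gavrilyuk, Suda and Vidali \cite{GSV}. In the binary case Mukerjee and Kageyama \cite{MK} treated small strengths. To our knowledge the problem has remained open for all large $t$. We solve it for every $t$.

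\begin{thm}\label{main}
Let $t\geq4$. A tight binary orthogonal array of strength $t$ with $n$ columns exists if and only if $n=t+1$, or $(n,t)$ is $(23,6)$ or $(24,7)$.
\end{thm}

Together with \cite{Hong,Noda,GSV}, this gives the parameters of the tight arrays of even strength $t\geq4$ over all alphabets.

Our use of primes is modelled on Debaene \cite{Deb}. He rules out coincidences between hook products by finding, with a lemma from \cite{BBOO}, a large prime factor of a product of consecutive integers which one side of the equality cannot absorb. Here the consecutive integers are $\frac{n-1}2,\frac{n-3}2,\dots$, and modulo a large prime dividing one of them, $N$ is a power of two.

The proof for strength $2e$ depends on the parity of $e$. For even $e$ we show that there can be no such prime, which bounds $n$ by the argument of Sylvester and Erd\H os \cite{Erd}. For odd $e$ each such prime imposes a congruence on an eigenvalue attached to the array, and together these congruences bound $n$. This step is a form of Runge's method; auxiliary quantities of a similar kind are used for tight block designs in \cite{Ban,Xiang}. In both cases the prime $2$ shows that $n$ exceeds the bound. No computer calculation is needed.

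We now fix the notation. In a tight array of strength $2e+1$, take the rows beginning with $0$ and delete the first column. The result is a tight array of strength $2e$, so it suffices to treat even strength. We put
\[s=\lfloor e/2\rfloor,\qquad c=\frac{n+1}2,\qquad \nu=n-1-2e,\qquad L=\operatorname{lcm}(1,\dots,e).\]
We write $v_p$ for the $p$-adic valuation and $[z^e]$ for the coefficient of $z^e$. The Krawtchouk polynomial $K_l(x)=[z^l](1-z)^x(1+z)^{n-x}$ has degree $l$ and leading coefficient $(-2)^l/l!$. We will work with
\[\Psi(x)=\sum_{l=0}^eK_l(x)=[z^e](1-z)^{x-1}(1+z)^{n-x},\]
which satisfies
\begin{gather}
\Psi(c-y)=[z^e](1-z^2)^{c-1}\Big(\frac{1+z}{1-z}\Big)^y=(-1)^e\Psi(c+y),\label{sym}\\
(n-1-x)\Psi(x+2)+x\Psi(x)=\nu\Psi(x+1).\label{rec}
\end{gather}
The second equality in \eqref{sym} follows on replacing $z$ by $-z$. For \eqref{rec}, put $f_x=(1-z)^x(1+z)^{n-1-x}$ and compare coefficients in $(n-1-x)f_{x+1}+xf_{x-1}=(n-1)f_x-2zf_x'$. Background on these polynomials can be found in \cite{Del}.

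\section{Proofs}

We begin with two standard lemmas on the primes dividing consecutive integers.

\begin{lem}\label{erdos}
Let $c>s\geq1$ be integers and let $p$ be a prime. Then $v_p\binom{c-1}s\leq v_p(c-j)$ for some $1\leq j\leq s$.
\end{lem}
\begin{proof}
Choose $j$ with $v_p(c-j)$ maximal. Then $v_p(c-i)\leq v_p(i-j)$ for $i\neq j$. The other factors of $(c-1)\cdots(c-s)$ therefore contribute at most $v_p((j-1)!\,(s-j)!)\leq v_p(s!)$.
\end{proof}

\begin{lem}\label{lcm}
\textup{(a)} We have $L<3^e$.

\textup{(b)} If $e=2s+1$, then $e\binom{2s}s$ divides $L$.

\textup{(c)} If $h$ is an integer and $1\leq i\leq e$, then $v_p\binom hi\geq v_p(h)-v_p(L)$.
\end{lem}
\begin{proof}
Part (a) is a theorem of Hanson \cite{Han}. For (b), expand the integrand in $\int_0^1u^s(1-u)^s\,du=1/\big(e\binom{2s}s\big)$. For (c), use $\binom hi=\frac hi\binom{h-1}{i-1}$.
\end{proof}

For the rest of this section we fix a tight array of strength $2e\geq4$, so that $N=\Psi(0)$. The next lemma contains everything we use about it. Part (a) is due to Delsarte \cite{Del}. Part (c) is the argument of Larman, Rogers and Seidel \cite{LRS}, in the form given to it by Nozaki \cite{Noz}.

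\begin{lem}\label{array}
\textup{(a)} The zeros $d_1,\dots,d_e$ of $\Psi$ are distinct positive integers. In particular
\begin{equation}\label{prod}\Psi(x)=\frac{2^e}{e!}\prod_{i=1}^e(d_i-x),\qquad \prod_{i=1}^ed_i=\frac{e!\,N}{2^e}.\end{equation}

\textup{(b)} All $d_i$ are even, and $n$ is odd. Hence $c$ is an integer and $\nu\geq0$.

\textup{(c)} For each $i$, the number $\rho_i=\prod_{j\neq i}d_j/(d_j-d_i)$ is an integer.
\end{lem}
\begin{proof}
For a row $a$ and a set $S$ of columns, let $\chi_S(a)=(-1)^{\sum_{i\in S}a_i}$. The matrix $H=(\chi_S(a))$, where $|S|\leq e$, is square. Since the strength is $2e$, we have $H^TH=NI$.

For a function $f$, let $[f]$ be the $N\times N$ matrix with entries $f(d(a,b))$, where $d$ is the Hamming distance between rows. Since $\sum_{|S|=l}\chi_S(a)\chi_S(b)=K_l(d(a,b))$, the matrices $E_l=[K_l]/N$ for $0\leq l\leq e$ are mutually orthogonal projections of ranks $\binom nl$, with sum $I$. In particular $[f]$ is singular whenever $f$ is a polynomial of degree less than $e$.

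As $[\Psi]=NI$, every distance between two different rows is a zero of $\Psi$, and is therefore positive. If fewer than $e$ such distances occurred, the monic polynomial $f$ with these zeros would have degree less than $e$, while $[f]=f(0)I$ is invertible. This proves (a).

The function $(-1)^x$ agrees on $\{0,d_1,\dots,d_e\}$ with a polynomial of degree at most $e$, so $[(-1)^x]$ is a linear combination of the $E_l$. Its rank is one, and $\binom nl>1$ for $1\leq l\leq e$. It is thus a multiple of $E_0$, which means that all distances are even. By \eqref{sym} the number $n+1-d_1$ is also a zero of $\Psi$, so $n$ is odd. As $n\geq2e$, we get (b).

Finally, let $f(x)=\prod_{j\neq i}(d_j-x)/(d_j-d_i)$. The matrix $[f]$ is singular and equals $\rho_iI$ plus a matrix of zeros and ones. So $-\rho_i$ is a rational eigenvalue of an integer matrix, which proves (c).
\end{proof}

The following observation connects the array with the prime factors of $c-1,c-2,\dots$.

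\begin{lem}\label{cube}
Let $p$ be a prime and $1\leq j\leq(e+1)/2$. If $\delta=v_p(c-j)-v_p(L)$ is positive, then $N\equiv2^{2j-1}\pmod{p^\delta}$.
\end{lem}
\begin{proof}
Write $n=2j-1+h$ with $h=2(c-j)$. Vandermonde's identity and Lemma~\ref{lcm}(c) give $\binom nl\equiv\binom{2j-1}l\pmod{p^\delta}$ for $l\leq e$. Now sum over $l$, using $2j-1\leq e$.
\end{proof}

The next two lemmas show that $n$ is very large unless $n=2e+1$. We put $k_i=d_i/2$.

\begin{lem}\label{two1}
The number $\kappa=\nu/2^{e+1}$ is an integer.
\end{lem}
\begin{proof}
Let
\[F(X)=X\prod_{i=1}^e(X-k_i),\qquad \tilde F(X)=(X-c+1)\prod_{i=1}^e(X-k_i+1).\]
Substituting \eqref{prod} into \eqref{rec} with $x=2X$ gives
\begin{equation}\label{FF}F(X)-\tilde F(X)=\kappa\prod_{i=1}^e(2X+1-d_i).\end{equation}
At $X=0$ the left side is an integer and the product on the right is odd. As the denominator of $\kappa$ is a power of two, $\kappa$ is an integer.
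\end{proof}

For odd $e$ we need twice as many factors $2$. The Golay code, where $e=3$ and $\nu=16$, shows that the condition $e\geq5$ below cannot be dropped.

\begin{lem}\label{two2}
If $e\geq5$ is odd, then $2^{2e+1}$ divides $\nu$.
\end{lem}
\begin{proof}
We may assume $\nu\neq0$. Put $\mu=v_2(\kappa)$ and $\lambda=\lfloor\log_2e\rfloor$. We must show that $\mu\geq e$. Let $m_i(a)$ be the number of integers in $[0,e]$ congruent to $a$ modulo $2^i$, and let $g_\ell(a)=\sum_{i=1}^\ell m_i(a)$. Note that $m_i(a)\leq m_i(0)$. For $0\leq\ell\leq\lambda+1$, consider the statement
\begin{quote}$(S_\ell)$: each residue class modulo $2^\ell$ contains as many of $k_1,\dots,k_e$ as of $1,\dots,e$.\end{quote}

Suppose that $(S_\ell)$ holds. Since $c-1=e+2^e\kappa$, the zeros of both $F$ and $\tilde F$ are then distributed modulo $2^\ell$ like $0,1,\dots,e$. Hence $2^{-g_\ell(a)}F(a+2^\ell X)$ has integer coefficients. Modulo $2$ it equals $X^\alpha(X+1)^\beta$, where $\alpha$ and $\beta$ count the zeros of $F$ congruent to $a$ and to $a+2^\ell$ modulo $2^{\ell+1}$. The same holds for $\tilde F$, with exponents $\tilde\alpha,\tilde\beta$, and $\alpha+\beta=\tilde\alpha+\tilde\beta=m_\ell(a)$. The product in \eqref{FF} is $1$ modulo $2$. It follows that $\mu\geq g_\ell(a)$, and that in $\F_2[X]$
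\begin{equation}\label{red}X^\alpha(X+1)^\beta-X^{\tilde\alpha}(X+1)^{\tilde\beta}=\begin{cases}0&\text{if }\mu>g_\ell(a),\\1&\text{if }\mu=g_\ell(a).\end{cases}\end{equation}
In particular $(S_{\lambda+1})$ gives $\mu\geq g_{\lambda+1}(0)=v_2(e!)+\lambda+1\geq e$. As $(S_0)$ is trivial, it remains to deduce $(S_{\ell+1})$ from $(S_\ell)$ for $\ell\leq\lambda$.

Let $E(a)$ be the number of $k_i$ congruent to $a$ modulo $2^{\ell+1}$, minus the corresponding number for $1,\dots,e$. Then
\[E(a+2^\ell)=-E(a),\qquad\alpha=m_{\ell+1}(a)+E(a),\qquad\tilde\alpha=m_{\ell+1}(a)+E(a+1).\]
If $\mu>g_\ell(a)$, then \eqref{red} gives $E(a+1)=E(a)$. So if $\mu>g_\ell(0)$, then $E$ is constant, hence zero, and $(S_{\ell+1})$ holds.

Suppose instead that $\mu=g_\ell(0)$, and put $r=m_\ell(0)\geq2$. Call $a$ critical if $g_\ell(a)=\mu$; in that case $m_\ell(a)=r$. Evaluating \eqref{red} at $0$ and $1$ shows that $\{\alpha,\tilde\alpha\}=\{0,r\}$ for critical $a$, so that $E(a+1)-E(a)=\pm r$. For $a=0$ we have $\alpha=r$, because $F(0)=0$. Thus $E(0)=r-\lceil r/2\rceil=\lfloor r/2\rfloor$.

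If $\ell\geq1$, the map $a\mapsto e-a$ permutes the critical classes modulo $2^\ell$, and it has no fixed point since $e$ is odd. Then $-2E(0)=E(2^\ell)-E(0)$ is a sum of an even number of terms $\pm r$, and so is a multiple of $2r$. This contradicts $0<2E(0)\leq r$.

If $\ell=0$, then $\alpha=e+1$ says that all $k_i$ are even. Using \eqref{rec} for $x=0,1,2$ we find $(n-2)(n-3)\Psi(4)=(\nu^2-3n+5)\Psi(2)$, that is,
\[(n-2)(n-3)\prod_{i=1}^e(k_i-2)=(\nu^2-3\nu-6e+2)\prod_{i=1}^e(k_i-1).\]
The left side and $\nu$ are divisible by $2^{e+1}$, and the product on the right is odd. Hence $2^{e+1}$ divides $6e-2$, which is false for $e\geq5$.
\end{proof}

When $e=2s+1$ is odd, \eqref{sym} shows that $c$ is a zero of $\Psi$. The corresponding integer $\rho_i$ is a rational function of $c$, which we describe in the next two lemmas. Put
\[V(X)=\sum_{l=0}^e\binom{2X-1}l,\qquad\Gamma_r(X)=\sum_{i=0}^r\frac{(-1)^i}{2i+1}\binom{X-1}{r-i},\qquad R(X)=\frac{V(X)}{2X\Gamma_s(X)}.\]
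Note that $V(c)=N$.

\begin{lem}\label{values}
Let $e=2s+1$. Then $R(c)$ is an integer, and so are the numbers
\[R(j)=(-1)^{s+1-j}\,2^{2j-1}\binom{s+\frac12}j\qquad(1\leq j\leq s+1).\]
\end{lem}
\begin{proof}
By \eqref{sym}, the derivative of $\Psi(c-y)$ at $y=0$ is $2(-1)^s\Gamma_s(c)$. By \eqref{prod} it is also $\frac{2^e}{e!}\prod_{d_j\neq c}(d_j-c)$. Hence $R(c)=(-1)^s\rho_i$, where $d_i=c$.

For $1\leq j\leq s+1$ we have $V(j)=2^{2j-1}$. The partial fraction expansion of $1/(a(a-1)\cdots(a-j+1))$, taken at $a=s+\frac12$, gives
\begin{equation}\label{gamma}\Gamma_s(j)=\sum_{k=0}^{j-1}\binom{j-1}k\frac{(-1)^{s-k}}{2(s-k)+1}=\frac{(-1)^{s+1-j}}{2j\binom{s+1/2}j}.\end{equation}
This proves the formula for $R(j)$. It is an integer because $(1+4z)^{s+1/2}$ lies in $1+2z\Z[[z]]$.
\end{proof}

In particular, the next lemma says that $R(c)\equiv R(j)$ modulo every prime $p>e$ dividing $c-j$. It also accounts for prime powers and for the small primes.

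\begin{lem}\label{cong}
Let $e=2s+1\geq5$ and $1\leq j\leq s+1$. Then $c-j$ divides $L\,(R(c)-R(j))$.
\end{lem}
\begin{proof}
Put $h=c-j$, fix a prime $p$, and let $\delta=v_p(h)-v_p(L)$. We must show that $v_p(R(c)-R(j))\geq\delta$, so we may assume $\delta>0$. By Lemma~\ref{two2} we have $v_2(h)=v_2(e+1-j)\leq v_2(L)$, so $p$ is odd.

It suffices to show that $c/j$, $V(c)/V(j)$ and $\Gamma_s(c)/\Gamma_s(j)$ all lie in the group $G=1+p^\delta\Z_{(p)}$. For $c/j=1+h/j$ this is clear, and for $V(c)/V(j)$ it is Lemma~\ref{cube}.

For $1\leq i\leq r\leq s$ we have
\[\frac{2r+1}{2r+1-2i}\binom hi=h\binom{h-1}{i-1}\Big(\frac1i+\frac2{2r+1-2i}\Big)\in p^\delta\Z_{(p)}.\]
Since $\Gamma_r(1)=(-1)^r/(2r+1)$, it follows that $\Gamma_r(1+h)/\Gamma_r(1)\in G$ for $0\leq r\leq s$. By Vandermonde's identity,
\[\frac{\Gamma_s(c)}{\Gamma_s(j)}=\sum_{k=0}^{j-1}w_k\,\frac{\Gamma_{s-k}(1+h)}{\Gamma_{s-k}(1)},\qquad\text{where }w_k=\binom{j-1}k\frac{\Gamma_{s-k}(1)}{\Gamma_s(j)}.\]
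By \eqref{gamma}, the $w_k$ have sum $1$, and
\[w_k=\pm\binom{s+\frac12}k\binom{s-k-\frac12}{j-1-k}\in\Z_{(p)}.\]
Thus $\Gamma_s(c)/\Gamma_s(j)\in G$.
\end{proof}

We are ready to treat even strength. By the reduction in the introduction and the examples listed there, the following theorem implies Theorem~\ref{main}.

\begin{thm}\label{even}
If a tight binary orthogonal array of strength $2e\geq4$ has $n$ columns, then $n=2e+1$, or $e=3$ and $n=23$.
\end{thm}
\begin{proof}
Assume that $n\neq2e+1$, so that $\nu>0$. We distinguish three cases.

\medskip\noindent\textbf{Case one: $e=2s$ is even.}
By Lemma~\ref{two1},
\begin{equation}\label{low}c=e+1+\nu/2>4^s.\end{equation}
Put $B=\binom{c-1}s$. By \eqref{sym} we have $\Psi(c)=(-1)^sB\neq0$. The zeros of $\Psi$ are therefore $c\pm y_1,\dots,c\pm y_s$ with positive integers $y_i$, and
\[(y_1\cdots y_s)^2=e!\,B/2^e.\]

We claim that $v_p(B)\leq v_p(e!)$ for every odd prime $p$. In particular, the product $(c-1)\cdots(c-s)$ has no prime factor larger than $e$. Suppose that $v_p(B)>v_p(e!)$. By Lemma~\ref{erdos} there is a $j\leq s$ with $v_p(c-j)>v_p(e!)\geq v_p(L)$, and then Lemma~\ref{cube} shows that $p\nmid N$. Number the $y_i$ so that $v_p(y_1)$ is maximal. Lemma~\ref{array}(c), applied to the zero $c+y_1$, shows that
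\[\Delta=2y_1\prod_{i=2}^s(y_1^2-y_i^2)\quad\text{divides}\quad d_1\cdots d_e=e!\,N/2^e.\]
So $v_p(\Delta)\leq v_p(e!)$. On the other hand
\[v_p(\Delta)\geq v_p(y_1\cdots y_s)=\tfrac12\big(v_p(e!)+v_p(B)\big)>v_p(e!).\]
This contradiction proves the claim.

By Lemma~\ref{erdos}, the power of $2$ in $B$ is at most $c-1$. The odd part of $e!$ is at most $s!\cdot3\cdot5\cdots(2s-1)$. Hence
\[(c-s)^{s-1}\leq(c-2)\cdots(c-s)=\frac{s!\,B}{c-1}\leq s!^2\cdot3\cdot5\cdots(2s-1)\leq\big(s^2(s+1)\big)^{s-1},\]
where we bounded $3\cdot5\cdots(2s-1)$ using the arithmetic mean $s+1$ of its factors. As $s\geq2$, we obtain $c\leq s^3+s^2+s<4^s$, contrary to \eqref{low}.

\medskip\noindent\textbf{Case two: $e=3$.}
Here
\[9R(c)=\frac{9(2c^2-3c+4)}{3c-4}=6c-1+\frac{32}{3c-4}.\]
By Lemma~\ref{values}, $3c-4$ divides $32$. Since $c>4$, this forces $c=12$ and $n=23$.

\medskip\noindent\textbf{Case three: $e=2s+1\geq5$.}
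By Lemma~\ref{two2},
\begin{equation}\label{low2}c\geq4^e+e+1.\end{equation}
We combine the congruences of Lemma~\ref{cong} into the number
\[Z=\sum_{j=1}^{s+1}(-1)^{s+1-j}\binom s{j-1}\frac{R(c)-R(j)}{c-j},\]
for which $LZ$ is an integer. Put $T=(c-1)(c-2)\cdots(c-s-1)/s!$. The partial fraction expansion of $1/T$ and Lemma~\ref{values} give
\begin{equation}\label{Z}Z=\frac{R(c)}T-\sum_{j=1}^{s+1}\frac{b_j}{c-j},\qquad\text{where }b_j=2^{2j-1}\binom s{j-1}\binom{s+\frac12}j.\end{equation}
The $b_j$ are positive integers. Since $b_j\leq2^{j-1}\binom s{j-1}\cdot2^j\binom{s+1}j$, their sum is at most $3^s\cdot3^{s+1}=3^e$.

The number $LZ$ is not yet small enough, so we multiply by a quadratic which makes the sum in \eqref{Z} telescope. Let
\[Q(X)=(2s+2-2X)(2s+1-2X)-X(X-1).\]
Let $\theta_j=j(j-1)b_j$ for $j\leq s+1$, and $\theta_{s+2}=0$. The formula for $b_j$ gives $\theta_{j+1}=(2s+2-2j)(2s+1-2j)b_j$, and so $Q(j)b_j=\theta_{j+1}-\theta_j$. As $c-j$ divides $Q(c)-Q(j)$ and $\theta_1=0$, summation by parts yields
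\begin{equation}\label{tele}Q(c)\sum_{j=1}^{s+1}\frac{b_j}{c-j}\equiv-\Theta\pmod\Z,\qquad\text{where }\Theta=\sum_{j=2}^{s+1}\frac{\theta_j}{(c-j)(c-j+1)}.\end{equation}
By \eqref{low2} we have $0<\Theta\leq s(s+1)3^e/16^e$.

For the first term of \eqref{Z}, put $x=c-s$ and $w=4^s/\big(e\binom{2s}s\big)$. Then $w=\prod_{i=1}^s\frac{2i}{2i+1}<1$, and $Lw/2$ is an integer by Lemma~\ref{lcm}(b). In Fact~\ref{fact} below we show that
\begin{equation}\label{expand}\frac{Q(c)R(c)}T=w\Big(3x+\frac s2-2+\eta\Big)\qquad\text{with }0<\eta\leq\frac{23s(s-1)}{80x}.\end{equation}

Now multiply \eqref{Z} by $L\,Q(c)$. By \eqref{tele} and \eqref{expand}, the positive number $L(w\eta+\Theta)$ is an integer. But Lemma~\ref{lcm}(a) and $x>4^e$ give
\[L(w\eta+\Theta)<\frac{23}{80}\,s(s-1)\Big(\frac34\Big)^{2s+1}+s(s+1)\Big(\frac9{16}\Big)^{2s+1}.\]
For $s\geq2$, the quantity $s(s-1)(3/4)^{2s+1}$ is largest at $s=4$, where it is less than $1$. The last term decreases with $s$ and is less than $0.34$ at $s=2$. The right side is thus less than $1$, a contradiction.
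\end{proof}

\section{The remaining estimate}

In this section we check the expansion \eqref{expand}. We keep the notation of Case three. Thus $s\geq2$ and $x>4^e\geq512s$, so that $u=s/x$ is at most $1/512$. We write $O^*(y)$ for a real number of absolute value at most $y$. We also write $a^{\underline i}=a(a-1)\cdots(a-i+1)$ and $a^{\overline i}=a(a+1)\cdots(a+i-1)$.

\begin{fact}\label{fact}
We have
\[\frac{Q(c)R(c)}{wT}=3x+\frac s2-2+\frac{23s(s-1)}{120x}+O^*\Big(\frac{20s^3}{x^2}\Big).\]
The error term is less than half of the term before it, so \eqref{expand} holds.
\end{fact}

We first separate the leading terms of $V(c)$ and $\Gamma_s(c)$.

\begin{claim}\label{PUA}
We have $\dfrac{R(c)}{wT}=\dfrac{PU}{(x-1)A}$, where
\[P=\sum_{i=0}^s\binom{1/2}i\frac{s^{\underline i}}{x^{\overline i}},\qquad U=\sum_{i=0}^s\frac{e^{\underline{2i}}}{(2x)^{\overline{2i}}},\qquad A=\sum_{i=0}^s\frac{(-1)^i}{2i+1}\,\frac{s^{\underline i}}{x^{\overline i}}.\]
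\end{claim}
\begin{proof}
By Pascal's rule, $V(c)=\sum_{i=0}^s\binom{2c}{e-2i}=\binom{2c}eU$. Moreover
\[\frac1{2c}\binom{2c}e=\frac{4^s}{e!}\,x^{\overline s}\,(x+\tfrac12)^{\overline s},\qquad\Gamma_s(c)=\frac{x^{\overline s}}{s!}A,\qquad T=\frac{(x-1)\,x^{\overline s}}{s!}.\]
The claim follows, since $w=4^ss!^2/e!$, and $(x+\frac12)^{\overline s}/x^{\overline s}=P$ by the Chu--Vandermonde identity.
\end{proof}

\begin{claim}\label{H}
We have $\displaystyle\frac{PU}A=1+\frac{5s}{6x}+\frac{343s^2+297s}{360x^2}+O^*(3u^3)$.
\end{claim}
\begin{proof}
We have $s^{\underline i}/x^{\overline i}\leq u^i$ and $e^{\underline{2i}}/(2x)^{\overline{2i}}\leq(5u/4)^{2i}$. Expand the terms of order at most two in powers of $1/x$, and bound the remaining terms by geometric series. This gives
\begin{align*}
P&=1+\frac s{2x}-\frac{s(s-1)}{8x^2}+O^*(u^3/7),\\
U&=1+\frac{s(2s+1)}{2x^2}+O^*(u^3/3),\\
A&=1-\frac s{3x}+\frac{s(s-1)}{5x^2}+O^*(u^3/4).
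\end{align*}
From the last line,
\[\frac1A=1+\frac s{3x}+\frac{9s-4s^2}{45x^2}+O^*(u^3/2).\]
The second order terms of $P$, $U$ and $1/A$ have absolute value at most $u^2/8$, $5u^2/4$ and $u^2/10$. In the product, the terms of order at most two are those stated. The cross terms of order three contribute at most $1.2u^3$, the three error terms together at most $u^3$, and all other terms less than $0.1u^3$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact}]
Substituting $c=x+s$ gives
\[\frac{Q(c)}{x-1}=3x-2(s+1)-\frac{s(s+1)}{x-1}.\]
By Claim~\ref{PUA} we must multiply this by the expansion in Claim~\ref{H}. The constant term of the product is $\frac52s-2(s+1)=\frac s2-2$. The coefficient of $1/x$ is
\[\frac{343s^2+297s}{120}-\frac53s(s+1)-s(s+1)=\frac{23s(s-1)}{120}.\]
Using $s+1\leq3s/2$, the three summands of $Q(c)/(x-1)$ leave errors of at most $9s^3/x^2$, $5s^3/x^2$ and $3s^3/x^2$ respectively. Finally,
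\[\frac{20s^3}{x^2}\leq\frac{20}{512}\,\frac{s^2}x<\frac{23}{480}\,\frac{s^2}x\leq\frac12\cdot\frac{23s(s-1)}{120x}.\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{even}, and with it that of Theorem~\ref{main}.

\end{document}
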